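# Exact asymptotics of the Néel temperature of the selectively diluted triangular Ising antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-1/2 Ising antiferromagnet on the triangular lattice in which one sublattice is randomly occupied with concentration $p$ (the Kaya–Berker model). We prove that its Néel temperature satisfies $e^{-|J|/2k_BT_c}=(\kappa+o(1))(1-p)$ as $p\to1$, with $\kappa=6\pi/(9+2\sqrt3\,\pi)$. Below this line there is Néel order and antiperiodic boundary conditions are exponentially costly. At all temperatures above it, the staggered magnetization and the Edwards–Anderson parameter of the undiluted sublattices vanish. The disorder is quenched and no closure approximation is made.

## I. INTRODUCTION

The triangular Ising antiferromagnet has no long-range order at positive temperature [1]. If one of its three sublattices A, B, C is removed, the remaining honeycomb lattice is unfrustrated and orders. Kaya and Berker [2] connected these limits by keeping each C site with probability $p$.

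Predictions for the phase boundary near $p=1$ disagree. Hard-spin mean-field theory ends it at $p_c=0.958$ or $0.875$ [2], and effective-field theory at $0.875$ [3]. Monte Carlo simulations still find a high transition temperature at $p=0.95$ [4]. Balcerzak *et al.* [5] modified the pair approximation and obtained a line that reaches $T=0$ only at $p=1$. A later ground-state study by von Ohr and Hartmann gave $p_c=0.6423(3)$ [6]. For vacancies on all sublattices, a specific-heat anomaly has been associated with a temperature inversely proportional to the logarithm of their density [7].

Here we determine the end of the transition line exactly:

$$
k_BT_c=\frac{|J|/2}{\ln\dfrac1{\kappa(1-p)}+o(1)},\qquad \kappa=\frac{6\pi}{9+2\sqrt3\,\pi}=0.9480\ldots\tag{1}
$$

The mechanism is a competition between two masses. At $T=0$ the pure model has two massless fermions. Temperature gives them masses of opposite signs, vacancies add a positive mass to both, and the transition occurs when one total mass vanishes.

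We use the Kac–Ward representation [8–10]. Kager, Lis and Meester [11] obtained the phases of the ferromagnet from operator norms in that representation. Their norm condition fails here at every $T>0$. We replace it by a homogenization estimate based on the single-impurity scattering matrix. This is a familiar device for dilute magnets [12], and an effective Dirac mass has been derived by homogenization in the continuum [13]. Rare regions are treated by the fractional-moment method of Aizenman and Molchanov [14].

Section II develops the required estimates. Section III states and proves the result and compares it with earlier work. Section IV contains the conclusions, and two explicit calculations are placed in the Appendix.

## II. THEORETICAL MODEL

### A. General formulation

The Hamiltonian is

$$
\mathcal H=-J\sum_{\langle ij\rangle}\xi_i\xi_jS_iS_j,\qquad J<0,\quad S_i=\sigma_i/2=\pm1/2 .\tag{2}
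$$

On A and B we have $\xi_i=1$. On C the $\xi_i\in\{0,1\}$ are independent with mean $p$. Let $\omega$ be the set of vacancies and $\mathbb E$ the average over it. Put

$$
q=1-p,\quad \beta=\frac{|J|}{4k_BT},\quad x=e^{-2\beta},\quad m=x+q,\quad \lambda=\ln(1/m).
$$

The C sites $y$ form a triangular lattice with unit vectors $e_j$ at angles $j\pi/3$, $j=0,\dots,5$. We take a torus with $n=L^2$ such sites. Its $2n$ faces $u$ are the A and B sites. With $\tau_u=\sigma_u$ on A and $\tau_u=-\sigma_u$ on B, define

$$
M_L=\frac1{2n}\sum_u\tau_u,\qquad Q_L=\frac1{(2n)^2}\sum_{u,v}\mathbb E\langle\tau_u\tau_v\rangle^2 .\tag{3}
$$

Then $\mathbb E\langle M_L^2\rangle\le Q_L^{1/2}$. The Néel temperature $T_c(p)$ is the supremum of the temperatures at which $\limsup_L\mathbb E\langle M_L^2\rangle>0$.

Throughout, $\varepsilon>0$ is fixed, and the constants $C,c>0$ depend only on $\varepsilon$. The symbol $o(\cdot)$ refers to $m\to0$, uniformly in the sample. The size $L$ is taken large after $p$ and $T$ are fixed, and $c'>0$ may depend on $p$ and $T$.

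**Domain walls.** The edges separating unequal $\tau$'s form an even subgraph $W$. Summing over the C spins gives it the weight $w(W)=\prod_yw_y(I_y)$, where $I_y$ is the set of wall directions at $y$ and

$$
w_y(I)=x^{|I|/2}\cosh(\beta_y\Sigma_I).\tag{4}
$$

Here $\Sigma_I$ is the sum of the six $\sigma$'s around $y$, and $\beta_y=\beta\xi_y$. For interpolation we allow any $\beta_y\in[0,\beta]$. Since $|\Sigma_I|\le|I|$, we have $x^3\le w_y\le1$.

Let $a=x\cosh2\beta_y$. A pair $\{j,j'\}$ has weight $a$ if $j-j'$ is odd, and $x$ otherwise. A four-element set has weight $2a^2-x^2$, $ax$ or $x^2$, according as the missing directions differ by 1, 2 or 3. The full set has weight $4a^3-3ax^2$. In each case $w_y(I)$ is the Pfaffian of the pair weights.

Let $Z_h$ be the total weight of the homology class $h\in\mathbb Z_2^2$, and $Z=\sum_hZ_h$. The class $h=0$ is the periodic model and the others are antiperiodic. For signs $\theta=\pm1$ on the edges, set

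$$
Y_\theta=\sum_W\varsigma(W)\,w(W)\prod_{e\in W}\theta_e,\tag{5}
$$

where $\varsigma=1$ in the class $0$ and $\varsigma=-1$ otherwise.

Up to gauge there are four flat sign fields $\alpha$, which are the characters of $\mathbb Z_2^2$. Let $\theta_{uv}$ equal $-1$ on the edges crossed by a path from $u$ to $v$. It has a flux at each of these two faces. Then

$$
Z_h=\frac{\varsigma(h)}4\sum_\alpha\alpha(h)Y_\alpha,\qquad \langle\tau_u\tau_v\rangle=\frac{\sum_\alpha Y_{\alpha\theta_{uv}}}{\sum_\alpha Y_\alpha}.\tag{6}
$$

**The Kac–Ward operator.** On $\mathbb C^6$-valued functions let $(S\psi)_j(y)=\theta_{y,y+e_j}\psi_j(y+e_j)$ and $(\Omega\psi)_j=\psi_{j+1}$. Define

$$
\begin{gathered}
K_\theta=S-V,\qquad G_\theta=K_\theta^{-1},\qquad V_y=(1+x^2-s_y)V_0+\sqrt3\,x\,\Gamma,\\
V_0=\tfrac12(1-\Omega^2-\Omega^{-2}),\qquad \Gamma=i(\Omega-\Omega^{-1})/\sqrt3 .
\end{gathered}\tag{7}
$$

Here $s_y=1+x^2-2a$, which is $0$ at an occupied site and $(1-x)^2$ at a vacancy. If $U$ projects on the eigenvalues $\pm1$ of $\Omega$ and $\Pi=1-U$, then $V_0=\Pi-U/2$ and $\Gamma^2=\Pi$.

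**Lemma 1.** *The matrix $\hat K_{(y,j),(y',j')}=i^{\,j-j'+1}(K_\theta)_{(y,j),(y',j'+3)}$, indexed by half-edges, is real and antisymmetric. It satisfies $\operatorname{Pf}\hat K=\pm Y_\theta$, and $\det K_\theta=Y_\theta^2$. If $Y_\theta\neq0$ and $I$ is an even set of half-edges attached to a connected set of $r$ sites, then*

$$
|\operatorname{Pf}(\hat K^{-1})_I|\le x^{-3r}Z/|Y_\theta| .\tag{8}
$$

*Proof.* The entries of $\hat K$ are $\pm\theta_e$ between the two halves of an edge, and the pair weights between the half-edges $j<j'$ at one site. This is the terminal-graph matrix of Ref. [10], with more general pair weights.

The Kac–Ward sign rule on the torus [9,10] holds term by term and does not involve the weights. Consider a matching that leaves the edges of $W$ unmatched and pairs their halves at the sites with $t$ crossings. Up to an overall sign, it enters the Pfaffian with sign $(-1)^t\varsigma(W)\prod_W\theta_e$. Summing over the pairings at each site gives (5).

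Next, $Y_\theta\operatorname{Pf}(\hat K^{-1})_I$ is, up to sign, the Pfaffian of $\hat K$ with $I$ deleted. The same summation turns it into a signed sum over edge sets whose odd vertices are prescribed and lie in the connected set. Add, modulo 2, a fixed subgraph of that set with the same odd vertices. This maps the edge sets injectively to even subgraphs and changes at most $r$ site weights. ∎

We use three elementary identities. Since $S$ is unitary,

$$
2\operatorname{Re}\langle S\psi,(S-V)\psi\rangle=\|\psi\|^2-\|V\psi\|^2+\|(S-V)\psi\|^2 .\tag{9}
$$

Suppose that $K_1$ and $K_2$ agree, after a gauge change, around the support of a function $\chi$ that equals 1 on a set $D$. Then

$$
G_11_D=\chi G_21_D-G_1[S,\chi]G_21_D .\tag{10}
$$

Finally, under a change of weights,

$$
d\ln Y_\theta^2=-\sum_y\operatorname{tr}\big(G_\theta(y,y)\,dV_y\big).\tag{11}
$$

We also use the Combes–Thomas bound [15]: if $\|G\|\le1/\nu$ with $\nu\le1$, then $\|G(y,y')\|\le2\nu^{-1}e^{-c\nu|y-y'|}$. With (10) and (11) it gives the following *ratio principle*. Along a path of weights on which the four $\|G_\alpha\|$ are bounded uniformly in $L$, the ratios $Y_\alpha/Y_{\alpha'}$ change by factors $1+O(e^{-c'L})$.

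### B. The effective medium

The operator $K_0=S-V_0$ splits into two blocks, with even and odd $j$, whose symbols are complex conjugates. The even symbol is $\operatorname{diag}(z_a-1)+\frac12\mathbf1\mathbf1^T$, where $(z_1,z_2,z_3)=(e^{ik\cdot e_0},e^{ik\cdot e_2},e^{ik\cdot e_4})$. Its determinant and adjugate are given, up to permutations, by

$$
\det=\tfrac12\Big(3-\sum_a\bar z_a\Big),\qquad \operatorname{adj}_{11}=\bar z_1-\tfrac12(z_2+z_3),\qquad \operatorname{adj}_{12}=\tfrac12(1-z_3).\tag{12}
$$

Thus $K_0(k)^{-1}$ is singular only at $k=0$, and its derivatives of order $r$ are $O(|k|^{-1-r})$. By (9),

$$
\operatorname{Re}(SK_0^{-1})\ge0,\qquad \operatorname{Re}(V_0K_0^{-1})\ge-\tfrac12 .
$$

Let $g$ be the average of $K_0(k)^{-1}$ over $k$. For $0\le s\le1$, the scattering matrix of one defect is $t_s=s(1+sV_0g)^{-1}V_0$. It is scalar on the range of $U$ and on the range of $\Pi$. On the latter it equals (see the Appendix)

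$$
t(s)=\frac{s}{1+s\left(\frac{\sqrt3}{2\pi}-\frac23\right)},\qquad t(1)=\sqrt3\,\kappa .\tag{13}
$$

Note that $t(s)$ is increasing.

Divide the torus into parallelogram blocks $b$ with sides between $\ell=\lceil m^{-1/2}\lambda^4\rceil$ and $2\ell$. A vacancy is *isolated* if it is farther than $m^{-1/4}$ from the other vacancies of its block and from all other blocks. A block is *good* if both of the following hold:

- its number of vacancies differs from $q|b|$ by at most $m|b|/\lambda$;
- at most $m|b|/\lambda$ of its vacancies are not isolated.

Blocks are bad independently, with probability at most $e^{-c\lambda^6}$. For the first condition this is Bernstein's inequality. For the second, condition on the number of vacancies, which is at most $2m|b|$, and place them successively. Each falls within $m^{-1/4}$ of the boundary or of an earlier one with probability at most $m^{1/5}$. Failure requires $r\ge cm|b|/\lambda$ such events, which has probability at most $(C\lambda m^{1/5})^r$.

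**Lemma 2.** *Let $m$ be small, all blocks good, $\theta$ flat, and $s_y=s1_\omega(y)$ with $0\le s\le1$. Write $K^\circ=K_0+s1_\omega V_0$, so that $K=K^\circ-\sqrt3x\Gamma-x^2V_0$.*

*(a) If $|qt(s)-\sqrt3x|\ge cm$, then $\|G\|\le C/m$ and $\|G\|_{HS}^2\le Cn\lambda$, where HS denotes the Hilbert–Schmidt norm.*

*(b) For every $\psi$,*

$$
\mathcal Q(\psi):=\operatorname{Re}\langle S\psi,K^\circ\psi\rangle+\lambda^C\|K^\circ\psi\|^2\ge(qt(s)-o(m))\|\psi\|^2 .\tag{14}
$$

*Proof.* Regard $\psi$ as a periodic or antiperiodic function on the plane. Let $P$ be a smooth scalar Fourier cutoff at scale $1/(\lambda\ell)$. It satisfies $0\le P\le1$, equals 1 for $|k|\le1/(\lambda\ell)$, and vanishes beyond twice that radius. Put $\mathcal G=(1-P)K_0^{-1}$. A dyadic decomposition of the symbol gives

$$
\|\mathcal G(y)\|\le C(1+|y|)^{-1}(1+|y|/\lambda\ell)^{-3},\qquad \mathcal G(0)=g+o(1).\tag{15}
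$$

Each block has at most $C\lambda^8$ vacancies, so Cauchy–Schwarz gives $\|1_\omega\mathcal G\|+\|\mathcal G1_\omega\|\le\lambda^C$. Hence

$$
[f]:=\|\mathcal Gf\|+m^{-1/2}\|1_\omega\mathcal Gf\|\le\lambda^Cm^{-1/2}\|f\| .
$$

Smoothness of the kernel of $P$ gives $\sum_b|b|\max_b|P\psi|^2\le C\|\psi\|^2$ and $\sum_b|b|(\operatorname{osc}_bP\psi)^2\le C\lambda^{-2}\|\psi\|^2$. If $\omega_*$ denotes the non-isolated vacancies, goodness therefore implies

$$
\|1_\omega P\|^2\le Cm,\qquad\|1_{\omega_*}P\|^2=o(m),\qquad\|P(1_\omega-q)P\|=o(m).\tag{16}
$$

Set $f=K^\circ\psi$, $\phi=s1_\omega V_0\psi$ and $\psi_0=P\psi+\mathcal Gf$. Then $K_0\psi=f-\phi$ and $\psi=\psi_0-\mathcal G\phi$. Take the scalar product of $\phi=s1_\omega V_0(\psi_0-\mathcal G\phi)$ with $\phi$ and use $\operatorname{Re}(V_0\mathcal G)\ge-\frac12$. This gives

$$
\|\phi\|\le2\|1_\omega\psi_0\|\le C\sqrt m\,(\|\psi\|+[f]).\tag{17}
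$$

By (15), the off-diagonal part of $\mathcal G$ between isolated vacancies and all vacancies has row and column sums at most $\lambda^Cm^{1/4}$. On the isolated vacancies, therefore, $\phi=t_s\psi_0$ up to an error of norm $o(1)\|\phi\|$. Apply $P$, and use (16) both to discard $\omega_*$ and to average over $\omega$. Together with (17), this yields

$$
\|\psi-P\psi\|+m^{-1}\|P\phi-qt_sP\psi\|\le C[f]+o(1)\|\psi\| .\tag{18}
$$

(a) If $K\psi=h$, then $f=h+\sqrt3x\Gamma\psi+x^2V_0\psi$, so $[f]\le[h]+o(1)\|\psi\|$. By (18),

$$
\bar KP\psi=Ph+O(m[h])+o(m)\|\psi\|,\qquad\bar K=K_0+qt_s-\sqrt3x\Gamma .
$$

On the support of $P$, the $U$ block of $\bar K(k)$ is $\frac32+o(1)$ and the off-diagonal blocks are $O(|k|)$. The $\Pi$ block splits, up to $O(|k|^2)$, into two $2\times2$ matrices, one for each eigenvalue of $\Gamma$. Each is unitarily equivalent to

$$
\begin{pmatrix}m_\pm&i|k|/2\\ i|k|/2&m_\pm\end{pmatrix},\qquad m_\pm=qt(s)\mp\sqrt3x .
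$$

The Schur complement gives $\|\bar K(k)^{-1}\|\le C/(|k|+m)$. Thus $\|\psi\|\le C\|\bar K^{-1}Ph\|+C[h]$, which proves the first bound. For the second, sum the squares over an orthonormal basis of vectors $h$. The operators $\bar K^{-1}P$, $\mathcal G$ and $m^{-1/2}1_\omega\mathcal G$ each have squared HS norm at most $Cn\lambda$.

(b) Insert $\psi=P\psi+\mathcal Gf-\mathcal G\phi$ in the first argument of $\langle S\psi,f\rangle$. Both $\operatorname{Re}\langle SP\psi,K_0\psi\rangle$ and $\operatorname{Re}\langle S\mathcal Gf,f\rangle$ are nonnegative, so

$$
\operatorname{Re}\langle S\psi,f\rangle\ge\operatorname{Re}\langle S\psi,P\phi\rangle-\lambda^C\|\phi\|\|f\| .
$$

We have $(S-1)P=o(1)$, and (9) gives $\|U\psi\|^2\le C\|\psi\|\|f\|$. By (17) and (18), the right side is thus at least

$$
(qt(s)-o(m))\|\psi\|^2-\lambda^C\sqrt m\,\|\psi\|\|f\|-\lambda^C\|f\|^2 .
$$

Young's inequality completes the proof. ∎

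### C. Spin insertions

On the ordered side we need the gap also in the presence of two fluxes.

**Lemma 3.** *Let $x\le(\kappa-\varepsilon)q$ with $q$ small, let all blocks be good, and let $s_y=(1-x)^21_\omega(y)$. Let $\theta=\alpha$, or $\theta=\alpha\theta_{uv}$ with $|u-v|\ge\sqrt L$. Then $K_\mu=S-(1-\mu)V$ satisfies $\|K_\mu^{-1}\|\le C/(m+\mu)$ for $0\le\mu\le1$.*

*Proof. Step 1: estimates near a flux.* Let $d(y)$ be one plus the graph distance to the corners of $u$ and $v$. Let $|\psi|_\circ$ be the norm of $\psi$ on $\{d\le10\}$, and let $\nabla$ collect the $\theta$-covariant differences of all components. We claim

$$
\begin{gathered}
\|\nabla\psi\|\le C(\|K_0\psi\|+|\psi|_\circ),\qquad
|\psi|_\circ^2\le C\operatorname{Re}\langle S\psi,K_0\psi\rangle,\\
\|1_{d\le2/m}\,\psi/d\|\le C\|\nabla\psi\| .
\end{gathered}\tag{19}
$$

For the first, replace the $z_a$ in (12) by covariant translations. The identity $\operatorname{adj}\cdot K_0=\det$ persists except near the fluxes. The entries of the adjugate are combinations of differences, and the real part of the quadratic form of $\det$ is a positive multiple of $\|\nabla\psi\|^2$. Pairing with $\psi$ gives $\|\nabla\psi\|^2\le C\|\nabla\psi\|\|K_0\psi\|+C|\psi|_\circ^2$.

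For the second, (9) shows that the right side controls $\|U\psi\|^2+\|(S-1)\psi\|^2$. Suppose these terms vanish on a fixed patch around a flux. In each block of components we can then write $\psi_j=e_j\cdot F$, where the vector field $F$ stretches no edge to first order. So $F$ is an infinitesimal rigid motion on every flux-free triangle, and it is the same motion on adjacent triangles. Going around the flux changes its sign, so $F=0$ on the patch. The inequality follows by finite dimensionality.

The third is a discrete form of the Aharonov–Bohm Hardy inequality [16]. Each level set of $d$ near a flux is a cycle of length $O(d)$ with sign product $-1$. On it, $2\max|\psi|\le\sum|\nabla\psi|$. Square and sum over the cycles.

The same estimates hold with $S^*$ and $K_0^*$ in place of $S$ and $K_0$.

*Step 2: no concentration at a flux.* Let $R=(K_0+mS)^{-1}$, which has norm at most $1/m$ by (9). Apply the first and third inequalities of (19) to $\min(d,1/m)^\eta\psi$. If the absolute constant $\eta\in(0,\frac12)$ is small, the commutator term is absorbed on the left. Hence

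$$
\|1_{d\le1/m}\,d^{\eta-1}\psi\|\le C(m^{-\eta}\|K_0\psi\|+|\psi|_\circ).
$$

For $\psi=Rh$ the right side is at most $Cm^{-1/2}\|h\|$, by the second inequality. Let $\mathcal B=\{d\le m^{-1/2}\lambda^{C_1}\}$, with $C_1$ any fixed constant. Then $\|1_{\mathcal B}R\|\le\lambda^Cm^{-1+\eta/2}$.

Now put $\varphi=R^*1_{\mathcal B}h$. By (9) and (19), $\|\nabla\varphi\|^2\le C\|\varphi\|\|h\|$. On each block, the two-dimensional discrete Sobolev inequality for $|\varphi|$ reads

$$
\max_b|\varphi|^2\le C\ell^{-2}\|\varphi\|_b^2+C\ln\ell\,\|\nabla\varphi\|_b^2 .
$$

Summing over the vacancies gives $\|1_{\mathcal B}R1_\omega\|^2\le\lambda^Cm^{-1+\eta/2}$.

Suppose that $f=K^\circ\psi$ satisfies $\|f\|\le Cm\|\psi\|$. By (9), $\phi=s1_\omega V_0\psi$ obeys $\|\phi\|^2\le Cm\|\psi\|^2$. Since $\psi=R(f+mS\psi-\phi)$, we obtain

$$
\|1_{\mathcal B}\psi\|\le\lambda^Cm^{\eta/4}\|\psi\|=o(1)\|\psi\| .\tag{20}
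$$

*Step 3: localization.* Take a partition of unity $\sum_i\chi_i^2=1$ on the scale $\rho=m^{-1/2}\lambda^{C_2}$. The form $\mathcal Q$ has finite range and norm at most $\lambda^C$. The IMS localization formula [17] therefore gives

$$
\Big|\mathcal Q(\psi)-\sum_i\mathcal Q(\chi_i\psi)\Big|\le\lambda^C\rho^{-2}\|\psi\|^2,
$$

which is $o(m)\|\psi\|^2$ for large $C_2$. On pieces away from the fluxes, a gauge change makes (14) applicable. The other pieces lie in $\mathcal B$ if $C_1>C_2$, and there $\mathcal Q\ge0$. With (13) and (20), we conclude that $\|K^\circ\psi\|\le Cm\|\psi\|$ implies

$$
\operatorname{Re}\langle S\psi,K^\circ\psi\rangle\ge(\sqrt3\,\kappa q-o(m))\|\psi\|^2 .
$$

For flat $\theta$ this follows directly from (14).

Let $\mu\le6m$ and suppose that $\|K_\mu\psi\|\le\varepsilon m\|\psi\|/2$ for some $\psi\ne0$. The last estimate applies. Since $K_\mu=(1-\mu)K+\mu S$, it gives

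$$
\operatorname{Re}\langle S\psi,K_\mu\psi\rangle\ge(\sqrt3\,\varepsilon q-o(m))\|\psi\|^2 .
$$

This is a contradiction, because $q\ge m/2$. For $\mu\ge6m$, the bound $\|V\|\le1+3x$ gives $\|K_\mu\psi\|\ge\mu\|\psi\|/2$. ∎

### D. Rare regions

Bad blocks may locally belong to the other phase. We compare the sample with a *reference sample*, marked by a prime, that differs from it only in the bad blocks.

**Lemma 4.** *Let the blocks be connected, have at most $\Xi$ sites, and satisfy $x^{-3|b|}\le e^\Xi$. Let them be bad independently with probability at most $\delta$. Assume that $\Xi$ is large and $\delta\Xi^4$ is small. Suppose that every reference sample satisfies, for the four flat $\theta$,*

$$
\|G'_\theta(y,y')\|\le\Xi e^{-|y-y'|/\Xi},\qquad|Y'_\theta|\ge e^{-\Xi}Z' .
$$

*(a) With probability at least $1-e^{-c'L}$, the ratios $Y_\alpha/Y_{\alpha'}$ equal their reference values up to factors $1+O(e^{-c'L})$, and $\|G_\alpha(y,y')\|\le e^{-c'L}$ for $|y-y'|\ge L/100$.*

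*(b) Suppose the hypotheses also hold for the four fields $\alpha\theta_{uv}$. Then, with probability at least $1-C\delta\Xi^6-e^{-c\Xi}$, each ratio $Y_{\alpha\theta_{uv}}/Y_\alpha$ also equals its reference value times a factor in $[\frac12,2]$.*

*Proof.* Let $X$ be the set of bad blocks. For $X'\subset X$ and $z\in[0,1]$, use the parameters $s'_y+z(s_y-s'_y)$ in $X'$ and $s'_y$ elsewhere. Let $z_*\le1$ be maximal such that $|Y_\theta|\ge e^{-2\Xi}Z$ for all $z\le z_*$, all $X'$, and all the fields $\theta$ considered.

For $z\le z_*$, Eq. (8) bounds each diagonal block by $\|G_{X'}(b,b)\|\le6\Xi e^{3\Xi}$. Let $\Delta_b$ be the change of $K$ in the block $b$. The resolvent identities

$$
G_{X'}=G'-\sum_{b\in X'}G'\Delta_bG_{X'},\qquad 1_bG_{X'}=(1_b-G_{X'}(b,b)\Delta_b)\,1_bG_{X'\setminus b}
$$

can be iterated, and each iteration removes a block. They give $\|G_{X'}(a,a')\|\le\Phi(a,a')$, where

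$$
\Phi(a,a')=\sum_{r\ge0}\ \sum_{\substack{b_1,\dots,b_r\in X\\ \text{distinct}}}e^{4\Xi(r+1)}\,e^{-(|a-b_1|+\dots+|b_r-a'|)/\Xi}.\tag{21}
$$

Distances are measured between fixed marked sites of the blocks. The majorant $\Phi$ depends only on $X$. By subadditivity of the power $1/\Xi$ and independence,

$$
\mathbb E\,\Phi(a,a')^{1/\Xi}\le e^{-|a-a'|/2\Xi^2}\sum_{r\ge0}e^{4(r+1)}(C\delta\Xi^4)^r .
$$

Thus $\Phi(a,a')\le e^{-|a-a'|/4\Xi}$ except with probability $Ce^{-|a-a'|/4\Xi^2}$.

For (a), require this bound whenever $|a-a'|\ge L/200$. For (b), require in addition that there is no bad block within $\Xi^3$ of $u$ or $v$. Require also that the bound holds whenever $a$ is at distance $d\ge\Xi^3$ from $\{u,v\}$ and $|a-a'|\ge d/100$. Union bounds give the stated probabilities.

Apply (10), with $\chi$ the indicator of a ball about a site of a bad block, and insert the result in (11). With radius $L/10$ we find $|\partial_z\ln|Y_\alpha/Y_{\alpha'}||\le e^{-c'L}$. With radius $d/10$ we find

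$$
\big|\partial_z\ln|Y_{\alpha\theta_{uv}}/Y_\alpha|\big|\le\sum_{d\ge\Xi^3}Cd^3e^{-cd/\Xi}<\ln2 .
$$

So the conclusions hold up to $z_*$. They imply $|Y_\theta|\ge\frac14e^{-\Xi}|Y_\alpha|$ for every $\alpha$, while $Z\le\sum_\alpha|Y_\alpha|$ by (6). The inequalities defining $z_*$ are therefore strict at $z_*$, and continuity gives $z_*=1$. ∎

## III. RESULTS AND DISCUSSION

**Theorem.** *For each $\varepsilon\in(0,\kappa)$ there is $q_0>0$ such that the following hold for $0<q<q_0$.*

*(i) If $e^{-1/q}\le x\le(\kappa-\varepsilon)q$, then*

$$
\liminf_{L\to\infty}\mathbb E\langle M_L^2\rangle\ge e^{-C\ln^4(1/q)}>0 .
$$

*Moreover, $Z_h/Z_0\le e^{-c'L}$ for $h\ne0$, with probability at least $1-e^{-c'L}$.*

*(ii) If $(\kappa+\varepsilon)q\le x\le1$, then $Q_L\to0$ and $\mathbb E\langle M_L^2\rangle\to0$. Moreover, $Z_h/Z_0=1+O(e^{-c'L})$, with probability at least $1-e^{-c'L}$.*

*In particular, $T_c(p)$ obeys Eq. (1).*

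For small $m$, we form the reference sample by replacing each bad block with a fixed good pattern. We take $\Xi=m^{-3}$ and $\delta=e^{-c\lambda^6}$. The conditions of Lemma 4 on the blocks then hold in both temperature ranges.

### A. The ordered phase

Work first in the reference sample. The determinant of $K_\mu$ is the square of (5) with an extra factor $(1-\mu)^{|W|}$. That sum equals 1 at $\mu=1$, and by Lemma 3 it never vanishes. Hence $Y'_\alpha>0$ and $Y'_{\alpha\theta_{uv}}>0$ for $|u-v|\ge\sqrt L$. The ratio principle gives $Y'_\alpha/Y'_{\alpha'}=1+O(e^{-c'L})$.

To bound the ratio with fluxes, define

$$
H(u)=\sum_\alpha\sum_{|y-u|\le m^{-2}}\frac{\|1_yG'_\alpha\|_{HS}^2+\|G'_\alpha1_y\|_{HS}^2}{1+|y-u|^2}.
$$

We claim that

$$
\big|\ln(Y'_{\alpha\theta_{uv}}/Y'_\alpha)\big|\le C\lambda^2\,(1+H(u)+H(v)).\tag{22}
$$

We integrate (11) over $\mu$, writing $\bar\mu=m+\mu$ and $\theta=\alpha\theta_{uv}$. Apart from boundedly many sites, divide the torus into cells $D$ of dyadic size $r$, each at distance comparable to $r$ from $\{u,v\}$. There are boundedly many cells for each $r$. Choose for each cell a cutoff $\chi$ with contractible flux-free support, equal to 1 within distance $r$ of $D$, and with $|\nabla\chi|\le C/r$.

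The exceptional sites contribute at most $C/\bar\mu$ to the difference of the traces. By (10), its adjoint form and Lemma 3, a cell contributes at most

$$
\frac Cr\|1_DG_\theta\|_{HS}\|G_\alpha1_D\|_{HS}\le\frac Cr\Big(1+\frac1{r\bar\mu}\Big)\|1_DG_\alpha\|_{HS}\|G_\alpha1_D\|_{HS}.
$$

Since $\|\mu K_\mu^{-1}\|\le C$, the resolvent identity bounds the last two norms by constants times their values at $\mu=0$. The cells with $r\le C_3\lambda/\bar\mu$ thus contribute at most $C\lambda(H(u)+H(v))/\bar\mu$. For large $C_3$, the remaining cells contribute $O(1)$ by the Combes–Thomas bound. Integration over $\mu$ proves (22).

Lemma 2(a) gives $H(u)\le C\lambda m^{-2}$ for every $u$. By (22), all hypotheses of Lemma 4 are then satisfied. Part (a) of that lemma, with (6), gives the bound on $Z_h/Z_0$ and the positivity of the $Y_\alpha$. Part (b) gives

$$
\langle\tau_u\tau_v\rangle\ge\tfrac12\exp\big[-C\lambda^2(1+H(u)+H(v))\big]
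$$

except with probability $e^{-c\lambda^6}$.

The Hilbert–Schmidt bound in Lemma 2(a) shows that the average of $H(u)$ over $u$ is at most $C\lambda^2$. In every reference sample, at least half of the pairs therefore have $H(u)+H(v)\le C\lambda^2$. The pairs with $|u-v|<\sqrt L$ form a vanishing fraction. Consequently

$$
\liminf_L\mathbb E\langle M_L^2\rangle\ge\tfrac14e^{-C\lambda^4}-2e^{-c\lambda^6},
$$

which proves (i). ∎

### B. The paramagnetic phase

**The four sectors have equal weight.** For the pure model, with $\zeta=z_1+z_2+z_3$, the Appendix gives

$$
4\det K(k)=(1-x^2)\,\big|(1-x^2)\zeta-3(1+x^2)^2\big|^2+x^6(3+x^2)^3 .\tag{23}
$$

This is positive for $0<x\le1$. At $x=1$ the four $Z_h$ are equal. By the ratio principle and (6), they are equal up to factors $1+O(e^{-c'L})$ in the pure model at every $x>0$.

If $m\le m_0(\varepsilon)$, continue the path by raising $s$ from $0$ to $(1-x)^2$ on the vacancies of the reference sample. Along it,

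$$
\sqrt3x-qt(s)\ge\sqrt3(x-\kappa q)\ge cm,
$$

so Lemma 2(a) applies throughout. The reference sample thus also has asymptotically equal $Z_h$, and it satisfies the hypotheses of Lemma 4(a).

If $m>m_0$ and $q<m_0/2$, take the pure model as reference and single sites as blocks, with the vacancies as bad blocks. Now $\Xi$ depends only on $m_0$ and $\delta=q$, so Lemma 4(a) applies for small $q$.

In both cases, with probability at least $1-e^{-c'L}$,

$$
Z_h/Z=\tfrac14+O(e^{-c'L}),\qquad |Y_\alpha|/Z=\tfrac12+O(e^{-c'L}).
$$

**Correlations do not depend on the sector.** Lift the spins to the plane, and let $C_h^L(u,v)$ be their correlation in the sector $h$. Couple two tori with $L\le L'\le2L$ so that their vacancies agree within $L/4$ of the origin. By (10) and Lemma 4(a), the entries of $G^L_\alpha$ and $G^{L'}_{\alpha'}$ within $L/10$ of the origin differ by at most $e^{-c'L}$. Here the gauges are chosen so that all signs near the origin are $+1$.

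Let $u,v$ lie within $\gamma L$ of the origin. Join them by a path that crosses a set $\pi$ of $r\le C\gamma L$ edges. Expanding the Pfaffian in the changed entries gives

$$
Y_{\alpha\theta_{uv}}/Y_\alpha=\sum_{I\subset\pi}\pm2^{|I|}\operatorname{Pf}(\hat K_\alpha^{-1})_I .
$$

Both halves of each edge in $I$ are included, and the signs are the same on both tori.

By (8), all sub-Pfaffians that occur are at most $Cx^{-6r}$. Apply the expansion $\operatorname{Pf}(N+E)=\sum_{I'}\pm\operatorname{Pf}E_{I'}\operatorname{Pf}N_{I\setminus I'}$, with $E$ the difference of the two inverse matrices. It shows that the ratios on the two tori differ by at most $(Cx^{-6})^re^{-c'L}$.

Choose $\gamma=\gamma(p,T)>0$ so small that this is exponentially small in $L$. Each $C_h^L$ is a linear combination of the four ratios, with bounded coefficients of sum 1. Hence, for all $h,h'$ and with probability at least $1-e^{-c'L}$,

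$$
|C_h^L(u,v)-C_{h'}^{L'}(u,v)|\le e^{-c'L}.\tag{24}
$$

The errors are summable over dyadic sizes. So $F(u,v)=\lim_L\mathbb E\,C_0^L(u,v)^2$ exists, and

$$
\mathbb E[C_0^LC_h^L]=F+O(e^{-c'L})
$$

for every $h$, uniformly within $\gamma L$ of the origin.

**Absence of order.** Take two replicas in the same sample, and let $O_r$ be the average of $\tau_u^{(1)}\tau_u^{(2)}$ over an $r\times r$ parallelogram. The kernel $F$ is positive semidefinite and translation invariant. By the mean ergodic theorem, $O_r$ converges in the associated Hilbert space to an invariant vector. Call its squared norm $Q$.

Put the first replica in the periodic sector and the second in an antiperiodic sector, and take $r=\lfloor\gamma L/10\rfloor$. By the previous paragraph, $\mathbb E\langle O_r^2\rangle\to Q$. Also, the mean square difference between $O_r$ and any translate of it by at most $r$ tends to zero.

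A bounded number of such translations carries the parallelogram once around the antiperiodic direction, and this turns $O_r$ into $-O_r$. Translation invariance and the triangle inequality force $Q=0$.

Finally, put both replicas in the periodic sector. The overlap over the whole torus is an average of translates of $O_r$. Convexity gives $Q_L\le\mathbb E\langle O_r^2\rangle\to Q=0$, which proves (ii). ∎

### C. Comparison with earlier results

The theorem shows that the thermal transition line cannot end at any of the values $p_c<1$ found in Refs. [2,3,6]. The ground states in Ref. [6] were selected by slightly randomizing the bonds. As those authors note, this need not sample the degenerate states uniformly.

The end point $p=1$ proposed in Ref. [5] is correct, but the shape of the line is different. In the low-temperature branch of that approximation, $T$ enters the variational equations only through $(1-p)/T$, and the line ends linearly. The true line has a vertical tangent at $p=1$.

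At $p=0.95$, Eq. (1) without its error term gives $k_BT_c/|J|\approx0.164$, which is 43% of the honeycomb value. The Monte Carlo estimate [4], as quoted in Ref. [5], is about 40%. This comparison is only indicative, since the theorem gives no error bound at a specified $p$.

## IV. SUMMARY AND FINAL CONCLUSIONS

We have located the Néel transition of the quenched Kaya–Berker model at weak dilution, with bounds from both sides that agree in the amplitude of $e^{-|J|/2k_BT_c}$. The line is given by the vanishing of the mass $\sqrt3\,[\kappa(1-p)-e^{-|J|/2k_BT}]$, and the constant $\kappa$ comes from scattering on a single vacancy. The same line separates exponentially costly antiperiodic boundary conditions from costless ones. Above it, the undiluted sublattices have no spin-glass order either.

The proof does not describe the critical behaviour inside the window $x=(\kappa+o(1))q$. It also does not treat temperatures $k_BT<(1-p)|J|/2$, which lie far below the transition.

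## APPENDIX: THE TWO EXPLICIT CALCULATIONS

**The scattering amplitude.** By permutation symmetry, each block of $g$ is scalar on the range of $\Pi$, with value $g_\Pi=g_{11}-g_{12}$. Let $\operatorname{Av}$ denote the average over $k$. Symmetry also gives $\operatorname{Av}\,(1-\bar z_1)/(3-\bar\zeta)=\frac13$. By (12),

$$
g_\Pi=\operatorname{Av}\frac{2\bar z_1-1-z_2}{3-\bar\zeta}=-\frac23+\operatorname{Av}\frac{1-\bar z}{3-z-z'-\bar z\bar z'},
$$

where $z=e^{i\vartheta}$ and $z'$ are independent and uniform on the unit circle. The average of $(3-z-z'-\bar z\bar z')^{-1}$ over $z'$ is

$$
[(3-z)^2-4\bar z]^{-1/2}=\big[2\sin(\vartheta/2)\sqrt{4-z}\,\big]^{-1}.
$$

The remaining integral is

$$
\frac1{2\pi}\int_0^{2\pi}\frac{ie^{-i\vartheta/2}\,d\vartheta}{\sqrt{4-e^{i\vartheta}}}=-\frac1{4\pi}\Big[e^{-i\vartheta/2}\sqrt{4-e^{i\vartheta}}\Big]_0^{2\pi}=\frac{\sqrt3}{2\pi}.
$$

This proves (13).

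**The pure determinant.** Order the components as $0,2,4,3,5,1$ and put $\varrho=1+x^2$. Then

$$
K(k)=\begin{pmatrix}N&-xB\\-xB&\bar N\end{pmatrix},\qquad N=\operatorname{diag}(z_a-\varrho)+\tfrac\varrho2\mathbf1\mathbf1^T .
$$

Here $B$ is Hermitian, with zero diagonal, off-diagonal entries $\pm i$, and $B\mathbf1=0$. Since $B$ has rank two, the Schur complement gives

$$
\det K=|\det N|^2-x^2\operatorname{tr}\big(\operatorname{adj}\bar N\,B\operatorname{adj}N\,B\big)+x^4|\mathbf1^TN\mathbf1|^2 .
$$

We have $\det N=1+\frac12\varrho^3-\frac12\varrho\bar\zeta$ and $\mathbf1^TN\mathbf1=\zeta+\frac32\varrho$. The trace equals $\sum_{a\ne b}\bar d_ad_b$, with $d_a=\bar z_a-\frac12\varrho z_a-\frac12\varrho^2$. Collecting terms, using $\sum_az_a^2=\zeta^2-2\bar\zeta$, gives (23).

## References

[1] G. H. Wannier, Phys. Rev. **79**, 357 (1950).

[2] H. Kaya and A. N. Berker, Phys. Rev. E **62**, R1469 (2000).

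[3] M. Žukovič, M. Borovský and A. Bobák, J. Magn. Magn. Mater. **324**, 2687 (2012).

[4] M. D. Robinson, Master's thesis, University of Maine (2003).

[5] T. Balcerzak, K. Szałowski, M. Jaščur, M. Žukovič, A. Bobák and M. Borovský, Phys. Rev. E **89**, 062140 (2014); arXiv:1406.3742.

[6] S. von Ohr and A. K. Hartmann, *Exact ground states of the Kaya-Berker model*, arXiv:1710.05762.

[7] *Specific-heat anomaly in frustrated magnets with vacancy defects*, arXiv:2506.17392.

[8] M. Kac and J. C. Ward, Phys. Rev. **88**, 1332 (1952).

[9] D. Cimasoni, J. Stat. Mech. (2010) P07023.

[10] D. Chelkak, D. Cimasoni and A. Kassel, Ann. Inst. Henri Poincaré D **4**, 309 (2017).

[11] W. Kager, M. Lis and R. Meester, J. Stat. Phys. **152**, 353 (2013); see also M. Lis, arXiv:1306.2253.

[12] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[13] A. Khrabustovskyi and V. Lotoreichik, arXiv:2405.09949.

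[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] A. Laptev and T. Weidl, Oper. Theory Adv. Appl. **108**, 299 (1999).

[17] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).
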